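# A short proof of the negative answer to Ulam's floating body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryabogin proved that in every dimension $d\ge3$ there is a strictly convex body of revolution, not centrally symmetric, that floats in equilibrium in every orientation at density $1/2$. We give a short, self-contained proof that treats all dimensions at once. A polynomial identity reduces the problem to one equation for one power series. Its linearization is diagonal, and the ordinary implicit function theorem solves it. The bodies obtained have real-analytic boundary.

## 1. Introduction

Write $c(K)$ for the centroid of a convex body $K\subset\mathbb R^d$. For each unit vector $\xi$ there is a unique $t$ such that $K^-=\{x\in K: x\cdot\xi\le t\}$ has half the volume of $K$. The body *floats in equilibrium in every orientation at the level* $\operatorname{vol}_d(K)/2$ if $c(K^-)-c(K)$ is parallel to $\xi$ for every $\xi$.

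**Theorem.** *For every $d\ge3$ there is a strictly convex body of revolution $K\subset\mathbb R^d$ that is not centrally symmetric and floats in equilibrium in every orientation at the level $\operatorname{vol}_d(K)/2$. Its boundary can be taken real-analytic, with positive Gauss curvature.*

By Archimedes' law, a solid of density $1/2$ floats with half its volume under water. So the case $d=3$ gives a negative answer to Ulam's Problem 19 in the Scottish Book [5], which asks whether a solid of uniform density that floats in every position must be a ball.

### Previous results

Auerbach [1] found non-circular planar examples of density $1/2$. Schneider [9] and Falconer [3] showed that a centrally symmetric example of this density must be a ball. Wegner [11] constructed formal perturbations of the ball in all dimensions, without proving convergence. Várkonyi [10] formulated the problem for solids of revolution in $\mathbb R^3$ as an initial value problem and computed solutions numerically.

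The Theorem, apart from its last sentence, is due to Ryabogin [7, Theorem 1]. His is the only earlier proof I know. It uses the method of Nazarov, Ryabogin and Zvavitch [6]. Two integral equations are differentiated about $d/2$ times and turned into a system of four Volterra equations, which is solved on a short interval of slopes. For even $d$, a moment argument then completes the body. For odd $d$, one needs an Abel inversion to obtain the system, and the inverse spherical Radon transform to complete the body.

### What is new

The proof below uses none of those steps and does not distinguish even from odd $d$. It rests on two observations.

1. For a suitable explicit family of water planes, the factorization (5) turns the moments of every section into integrals over a fixed interval with a fixed weight.
2. In weighted $\ell^1$ spaces of power series, the resulting equation has no loss of derivatives. This can be checked one monomial at a time.

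The only tool beyond elementary analysis is the implicit function theorem in Banach spaces. Real analyticity also appears to be new. The bodies in [7] share an open piece of their boundary with a sphere, so they are not analytic.

Several ideas are borrowed. Prescribing the water planes and solving for the body goes back to Auerbach and is also the approach of [7, 11]. Labelling points of the meridian by the water plane through them is done in [6, 7]. Lemma 1 is a case of the classical moment-of-inertia criterion, which goes back to Dupin (see [4, 8]). We prove it directly.

### Notation

Points of $\mathbb R^d$ are written $x=(x_1,x_2,y)$ with $y\in\mathbb R^{d-2}$. The volume of the unit ball of $\mathbb R^{d-2}$ is $\kappa_{d-2}$. We put
$$
m=\frac{d-2}{2},\qquad \mu_k=\int_{-1}^1s^k(1-s^2)^m\,ds\quad(k=0,1,2,\dots).
$$

## 2. The water planes

Let $\varepsilon$ be a real parameter. For $\theta\in\mathbb R$ put
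$$
a=\sin\theta,\qquad b=\cos\theta,\qquad \xi=(a,b,0),\qquad p=\varepsilon ab^2,\qquad H_\theta=\{x:x\cdot\xi=p\}.
$$
Both $\xi$ and $p$ change sign when $\theta$ is replaced by $\theta+\pi$. With primes denoting derivatives in $\theta$, let
$$
\tau=x\cdot\xi'-p',\qquad\text{where }\xi'=(b,-a,0).
$$
Then $(\tau,y)$ are Cartesian coordinates on $H_\theta$, and on this hyperplane
$$
x=p\,\xi+(p'+\tau)\,\xi'+(0,0,y).\tag{1}
$$

**Lemma 1.** *Let $K$ be a strictly convex body of revolution about the $x_1$-axis. Suppose that, for some constant $I$,*
$$
\int_{K\cap H_\theta}\tau=0\quad\text{and}\quad\int_{K\cap H_\theta}\tau^2=I\qquad\text{whenever }b\ne0.\tag{2}
$$
*Then $K$ floats in equilibrium in every orientation at the level $\operatorname{vol}_d(K)/2$. If $\varepsilon\neq0$, then $K$ is not centrally symmetric.*

*Proof.* Let $K_\theta=\{x\in K:x\cdot\xi\le p\}$. For continuous $\varphi$, the integral $\int_{K_\theta}\varphi$ is continuous in $\theta$, and
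$$
\frac{d}{d\theta}\int_{K_\theta}\varphi=-\int_{K\cap H_\theta}\varphi\,\tau\qquad(b\ne0).\tag{3}
$$
Indeed, $H_\theta$ is the graph $x_2=\ell:=(p-ax_1)/b$. Its area element is $dx_1\,dy/|b|$, and $\partial_\theta\ell=-\tau/b$ on it. The set $K_\theta$ lies below this graph if $b>0$ and above it if $b<0$. Integrating first in $x_2$ and differentiating under the remaining integral gives (3). Dominated convergence justifies this, since the difference quotients are bounded and $\partial K\cap H_\theta$ is a null set in $H_\theta$.

Taking $\varphi=1$ shows that $V=\operatorname{vol}_d(K_\theta)$ is constant. Since $K_\theta$ and $K_{\theta+\pi}$ are the two parts into which $H_\theta$ cuts $K$, we have $V=\operatorname{vol}_d(K)/2$.

Now take $\varphi(x)=x$. By (1), (2) and the symmetry $y\mapsto-y$, the right side of (3) is $-I\xi'$. Hence
$$
\int_{K_\theta}x=M-I\xi
$$
for a constant vector $M$. Adding the same identity for $\theta+\pi$ gives $\int_Kx=2M$. Therefore
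$$
c(K_\theta)-c(K)=-\frac IV\,\xi .
$$
Every unit vector is obtained from some $\xi(\theta)$ by a rotation about the $x_1$-axis, so $K$ floats in every orientation.

Finally, a centre of symmetry of $K$ would lie on every hyperplane that bisects its volume, hence on every $H_\theta$. But $H_0=\{x_2=0\}$, $H_{\pi/2}=\{x_1=0\}$ and $H_{\pi/4}=\{x_1+x_2=\varepsilon/2\}$ have no common point if $\varepsilon\ne0$. ∎

## 3. Reduction to one equation

Let $w$ be a real-analytic function on $(-2,2)$. Put
$$
T(z)=z\,w(z),\qquad G(z)=(1-z^2)\,(w(z)-\varepsilon z)^2,
$$
and define
$$
K(\varepsilon,w)=\{(T(z),x_2,y):\ -1\le z\le1,\ \ x_2^2+|y|^2\le G(z)\}.
$$
Thus $K(0,1)$ is the unit ball. The parametrization is chosen so that, for every $w$ near $1$, the section by $H_\theta$ extends exactly from $z=-|b|$ to $z=|b|$.

To describe the sections, define the following functions of three independent variables $b,s,z$:
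$$
\begin{aligned}
P&=s\,w(z)-\varepsilon b(2b^2-1),\\
Q&=w(z)^2-2\varepsilon b^2z\,w(z)+\varepsilon^2b^2(b^2+z^2-1).
\end{aligned}
$$
We write $T'$ for $T'(z)$. For a function $F(b,s,z)$ let
$$
J[F](b)=\int_{-1}^1F(b,s,bs)\,(1-s^2)^m\,ds .
$$

**Lemma 2.** *Suppose that $|\varepsilon|$ and $\|w-1\|_{C^2[-3/2,\,3/2]}$ are small enough. Then $K=K(\varepsilon,w)$ is a strictly convex body of revolution whose boundary is real-analytic and has positive Gauss curvature. If moreover*
$$
J\big[(P+P^2)\,Q^m\,T'\big](b)=\mu_2\qquad\text{for all }b\in[-1,1],\tag{4}
$$
*then $K$ satisfies (2).*

*Proof.* **Convexity.** On $[-\frac32,\frac32]$ the functions $T$ and $G$ are $C^2$-close to $z$ and $1-z^2$. In particular $T'>0$, and $g=G\circ T^{-1}$ is analytic with
$$
g''\circ T=\frac{G''T'-G'T''}{(T')^3}<0 .
$$
On the same interval $w(z)-\varepsilon z>0$, so $G\ge0$ exactly on $[-1,1]$. Consider the analytic function $x_2^2+|y|^2-g(x_1)$ on the slab $T(-\frac32)<x_1<T(\frac32)$. It has positive definite Hessian, it is negative at the origin, and $K$ is the compact set where it is at most $0$. This proves the first assertion.

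**The sections.** Fix $\theta$ with $b\ne0$. Consider a point of $H_\theta$ with $x_1=T(z)$, $|z|\le1$, and write $z=bs$. Its second coordinate is
$$
x_2=\frac{p-ax_1}{b}=a\,(\varepsilon b-s\,w(z)).
$$
Abbreviating $w(z)$ to $w$, we obtain the key identity
$$
G(z)-x_2^2=(1-z^2)(w-\varepsilon z)^2-(1-b^2)(sw-\varepsilon b)^2=(1-s^2)\,Q.\tag{5}
$$
To check the last equality, use $b^2-z^2=b^2(1-s^2)$ and compare the coefficients of $w^2$, $-2\varepsilon w$ and $\varepsilon^2$. They are, respectively,
$$
\begin{aligned}
(1-z^2)-(1-b^2)s^2&=1-s^2,\\
(1-z^2)z-(1-b^2)z&=(1-s^2)\,b^2z,\\
(1-z^2)z^2-(1-b^2)b^2&=(1-s^2)\,b^2(b^2+z^2-1).
\end{aligned}
$$

For $|b|,|z|\le1$ the function $Q$ is close to $1$, hence positive. So by (5), the section $K\cap H_\theta$ is given by
$$
-1\le s\le1,\qquad |y|^2\le(1-s^2)\,Q .
$$

Next, $p'=\varepsilon(b^3-2a^2b)$, so the first coordinate of (1) reads
$$
x_1=pa+p'b+\tau b=\varepsilon b^2(2b^2-1)+\tau b .
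$$
Since $x_1=T(bs)=bs\,w(bs)$, this gives $\tau=P(b,s,bs)$ and $d\tau=T'(bs)\,ds$. Integrating first in $y$, we find
$$
\int_{K\cap H_\theta}\tau^n=\kappa_{d-2}\,J\big[P^nQ^mT'\big](b),\qquad n=1,2.\tag{6}
$$

**Parity.** The substitution $(b,s)\mapsto(-b,-s)$ fixes $z=bs$, $Q$ and $T'$, and changes the sign of $P$. Hence $J[PQ^mT']$ is odd in $b$ and $J[P^2Q^mT']$ is even. If their sum is the constant $\mu_2$, then the first is $0$ and the second is $\mu_2$. By (6), this is (2) with $I=\kappa_{d-2}\,\mu_2$. ∎

## 4. Solving the equation

We use the implicit function theorem in the following form [2, (10.2.1)]. Let $X,Y$ be Banach spaces, and let $E$ be a $C^1$ map from a neighbourhood of $(0,w_0)\in\mathbb R\times X$ to $Y$. Suppose that $D_wE(0,w_0):X\to Y$ is an isomorphism. Then there is a $C^1$ curve $\varepsilon\mapsto w_\varepsilon$ through $w_0$, defined for small $|\varepsilon|$, such that $E(\varepsilon,w_\varepsilon)=E(0,w_0)$.

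**Lemma 3.** *For all small $|\varepsilon|$, equation (4) has a solution $w_\varepsilon$ that is real-analytic on $(-2,2)$, and $w_\varepsilon\to1$ in $C^2[-\frac32,\frac32]$ as $\varepsilon\to0$.*

*Proof.* The constants implicit in $\lesssim$ and $\asymp$ depend only on $d$. We have $\mu_k=0$ for odd $k$. The Beta integral and Stirling's formula give
$$
\mu_k=\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac d2)}{\Gamma(\frac{k+1+d}2)}\asymp(k+1)^{-d/2}\qquad\text{for even }k.\tag{7}
$$

Let $X$, $Y$, $A$ be the Banach spaces of power series with real coefficients defined by the norms
$$
\begin{aligned}
\Big\|\sum c_kz^k\Big\|_X&=\sum(k+1)\,2^k\,|c_k|,\\
\Big\|\sum c_kb^k\Big\|_Y&=\sum(k+1)^{d/2}\,2^k\,|c_k|,\\
\Big\|\sum c_{ijk}\,b^is^jz^k\Big\|_A&=\sum3^i\,2^k\,|c_{ijk}|.
\end{aligned}
$$
The space $A$ is a commutative Banach algebra. Its series converge uniformly on the cube $[-1,1]^3$, where $|F|\le\|F\|_A$.

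**Step 1: $J$ is a bounded operator from $A$ to $Y$.** It suffices to check this on monomials. We have $J[b^is^jz^k]=\mu_{j+k}\,b^{i+k}$, and $\mu_{j+k}\lesssim(k+1)^{-d/2}$ by (7). Hence
$$
\big\|J[b^is^jz^k]\big\|_Y\lesssim\Big(\frac{i+k+1}{k+1}\Big)^{d/2}2^{i+k}\le(i+1)^{d/2}\,2^{i+k}\lesssim3^i\,2^k .
$$

**Step 2: the left side of (4) is a smooth map into $Y$.** The linear maps $w\mapsto w(z)$ and $w\mapsto T'=(zw)'$ are bounded from $X$ to $A$. So $P$, $Q$ and $T'$ are continuous polynomial maps from $\mathbb R\times X$ to $A$. At $(\varepsilon,w)=(0,1)$ their values are
$$
P=s,\qquad Q=1,\qquad T'=1 .
$$
The binomial series $F^m=\sum_n\binom mn(F-1)^n$ defines a smooth map from the ball $\|F-1\|_A<1$ to $A$, and it agrees with the pointwise power on the cube. By Step 1,
$$
E(\varepsilon,w)=J\big[(P+P^2)\,Q^m\,T'\big]
$$
is therefore a smooth map from a neighbourhood of $(0,1)$ in $\mathbb R\times X$ to $Y$. Also $E(0,1)=J[s+s^2]=\mu_2$.

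**Step 3: the derivative $L=D_wE(0,1)$ is an isomorphism.** At $(0,1)$, the derivatives of $P$, $Q^m$ and $T'$ in the direction $z^k\in X$ are $sz^k$, $(d-2)z^k$ and $(k+1)z^k$. By the product rule,
$$
Lz^k=J\big[\big((k+d)s+(k+d+1)s^2\big)z^k\big]=\lambda_kb^k,
$$
where
$$
\lambda_k=(k+d)\,\mu_{k+1}+(k+d+1)\,\mu_{k+2}.
$$
Exactly one of $k+1$ and $k+2$ is even, so (7) gives $\lambda_k\asymp(k+1)^{1-d/2}$ for all $k\ge0$. Thus $L$ is a diagonal operator between weighted $\ell^1$ spaces, and
$$
\|Lz^k\|_Y\asymp(k+1)\,2^k=\|z^k\|_X .
$$
Hence $L$ is an isomorphism of $X$ onto $Y$.

The implicit function theorem now gives $w_\varepsilon\in X$ with $E(\varepsilon,w_\varepsilon)=\mu_2$ and $\|w_\varepsilon-1\|_X\to0$ as $\varepsilon\to0$. Elements of $X$ are holomorphic in the disc $|z|<2$ and are bounded there by their norm. By Cauchy's estimates, $w_\varepsilon\to1$ in $C^2[-\frac32,\frac32]$. ∎

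**Proof of the Theorem.** Take a small $\varepsilon\ne0$ and let $K=K(\varepsilon,w_\varepsilon)$, with $w_\varepsilon$ from Lemma 3. By Lemma 2, $K$ is a strictly convex body of revolution with real-analytic boundary of positive Gauss curvature, and it satisfies (2). By Lemma 1, it floats in equilibrium in every orientation at the level $\operatorname{vol}_d(K)/2$ and is not centrally symmetric. ∎

**Remark.** The shape is easy to compute to first order. By (7), $\lambda_1=\mu_0=(d+1)\mu_2$ and $\lambda_3=3\mu_2$. Hence
$$
\partial_\varepsilon E(0,1)=-\mu_0\,b(2b^2-1)-(d-2)\,\mu_2\,b^3=\lambda_1b-d\,\lambda_3b^3,
$$
and so $w_\varepsilon(z)=1+\varepsilon\,(d\cdot z^3-z)+o(\varepsilon)$.
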